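\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\parbf}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Locally self-similar spaces are polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact metric space can be triangulated if, at each point, all small balls centered at this point are similar.
For length spaces we determine when the simplices can be taken from normed spaces; this gives a local characterization of polyhedral Finsler spaces.
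\end{abstract}
\maketitle

\section{Introduction}

Lebedeva and Petrunin \cite{LP} proved that a compact length space is glued from Euclidean simplices exactly when it is locally isometric to Euclidean cones.
In this note we remove from their hypothesis everything except scale invariance.
By a \emph{cone} we mean any proper pointed metric space which is isometric to all its rescalings, and a space modeled on such cones is called \emph{locally self-similar}.
The remaining terms are explained in Section~\ref{sec:def}.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item[(a)] Every compact locally self-similar metric space is homeomorphic to a finite simplicial complex.
\item[(b)] A compact length space is piecewise normed if and only if it is locally self-similar and none of its nonempty open subsets is isometric to an open subset of a non-abelian Carnot group.
\item[(c)] A compact length space is a polyhedral Finsler space if and only if it is locally self-similar and all its cones are radial.
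\end{enumerate}
\end{theorem}

Part (c) is the Finsler version of the theorem in \cite{LP}, and it implies that theorem.
In part (b) the dilations are no longer required to move points along geodesics, and in part (a) the metric need not even be a length metric.
Finiteness of dimension is in each case a conclusion, not an assumption.

For a compact space, local self-similarity means only that each point $x$ is the center of a closed ball which can be scaled, keeping $x$ fixed, onto the concentric balls of one half and one third of its radius.
One ratio would not be enough.
The exception in (b) cannot occur if the Hausdorff dimension is less than $4$, and it does occur in Hausdorff dimension $4$.
These statements are proved in the last section.

Polyhedral Finsler spaces were studied by Burago and Ivanov \cite{BI}; the ``only if'' part of (c) is essentially their observation.
Homogeneous cones were described by Berestovskii \cite{Ber} and Le Donne \cite{LD} for length metrics, and by Cowling, Kivioja, Le Donne, Nicolussi Golo and Ottazzi \cite{CKLNO} for connected spaces in general.
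Le Donne \cite{LD0} also showed that in a geodesic space with a doubling measure and unique tangents, almost every tangent is a Carnot group.
These results describe the generic points of our spaces; the work below is about the singular ones.

\parbf{Idea of the proof.}
The argument in \cite{LP} uses the Voronoi domains of squared distance functions.
This tool is lost already in a normed plane, where bisectors are curved.
We use instead the group of similarities of a cone.
The tips of the cone form a nilpotent Lie group, and at any other point this group gains a dimension.
A Baire category argument bounds these dimensions, which makes induction possible.
For (a) we construct Thom--Mather control data.
For (b) and (c) we remove the rotational part from the dilations and then, as in \cite{LP}, build polytopes by iterated coning.

\section{Definitions}\label{sec:def}

\parbf{Metric spaces.}
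We write $|x-y|$ for the distance and $B[x,r]$ for the closed ball.
A \emph{similarity} is a bijection $g$ between metric spaces which multiplies all distances by one positive number, its \emph{ratio} $|g|$.

\parbf{Cones.}
A point $o$ of a proper metric space $K$ is a \emph{tip} if $K$ has similarities onto itself of every ratio that fix $o$.
A \emph{cone} is a proper space with a tip.
A \emph{dilation flow} with center $o$ is a continuous one-parameter group of similarities $\delta_t$ of $K$ such that $\delta_t o=o$ and $|\delta_t|=e^t$.
The cone is \emph{radial} (compare \cite{Lyt}) if it has a dilation flow that moves points along geodesics from the center; that is,
\[|\delta_s y-\delta_t y|=|e^s-e^t|\cdot|y-o|\quad\text{for all } s,t,y.\]
Proper Euclidean cones and finite-dimensional normed spaces are radial cones.

\parbf{Locally self-similar spaces.}
A \emph{chart} at $x\in X$ is an isometry from an open neighborhood of $x$ onto an open subset of a cone $K_x$ which takes $x$ to a tip.
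The space $X$ is \emph{locally self-similar} if it has a chart at every point.
The cone $K_x$ is the Gromov--Hausdorff tangent space at $x$, so it is determined by $x$; we call it a \emph{cone of $X$}.
We use charts to identify points near $x$ with points of $K_x$.

Any point of $K_x$ can be moved into the image of the chart by a similarity.
Hence $K_x$ is locally self-similar as well, and its cones are cones of $X$.
One-point cones correspond to isolated points; they cause no difficulty and will be ignored.

\parbf{Piecewise normed spaces.}
Take a finite connected simplicial complex and, for each simplex $\Delta$, a norm $\|\cdot\|_\Delta$ on the vectors parallel to $\Delta$.
Consider broken lines in which each edge lies in a simplex and is measured by the norm of that simplex.
The infimum of their lengths is a length metric, and a space isometric to one obtained this way is called \emph{piecewise normed}.
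It is a \emph{polyhedral Finsler space} if this can be done so that the norm of every face is the restriction of the norm of the simplex.
This is the definition in \cite{BI}, except that we allow all norms.

\parbf{Carnot groups.}
A \emph{Carnot group} is a simply connected nilpotent Lie group whose Lie algebra has a grading $V_1\oplus\dots\oplus V_s$ generated by $V_1$, equipped with the left-invariant sub-Finsler metric defined by a norm on $V_1$.
The abelian ones are the normed spaces.
Every nonempty open subset has topological dimension $\sum\dim V_i$ and Hausdorff dimension $\sum i\cdot\dim V_i$.

\section{Preliminary statements}

\parbf{Tips.}
Fix a cone $K$ with a tip $o$.
Let $T$ be the set of all tips, $\Gamma$ the group of similarities of $K$, and $G\subset\Gamma$ the group of isometries.
By the Arzel\`a--Ascoli theorem, $\Gamma$ is locally compact, $G$ acts properly, and its orbits are closed.
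Set
\[Z=\{\,z\in K : |z-o|=\dist(z,T)=1\,\}.\]
The corresponding objects for the cone $K_y$ carry the index $y$.

We need the following result of Hazod and Siebert \cite{HS,Sie}; see also \cite[Chapter~III]{HSbook}.

\begin{proposition}\label{prop:HS}
Let $\alpha_t$ be a continuous one-parameter group of automorphisms of a locally compact group $G$, and let $C$ be a compact invariant subgroup.
Suppose $\alpha_t(g)C\to C$ in $G/C$ as $t\to+\infty$, for every $g\in G$.
Then $N=\{g:\alpha_t(g)\to e\}$ is a closed subgroup, it is a simply connected nilpotent Lie group, and $G=N\rtimes C$.
\end{proposition}

\begin{lemma}\label{lem:tips}\leavevmode
\begin{enumerate}
\item[(i)] There is a dilation flow $\delta$ with center $o$.
We have $T=Go=\Gamma o$, and the fixed point of any similarity of ratio different from $1$ is a tip.
\item[(ii)] The group
\[N=\{\,g\in G:\delta_{-t}g\delta_t\to e\ \text{as}\ t\to+\infty\,\}\]
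is a closed normal subgroup of $\Gamma$, independent of $o$ and $\delta$.
It is a simply connected nilpotent Lie group; it acts freely on $K$ and transitively on $T$.
\item[(iii)] The group $\Gamma$ acts properly on $K\setminus T$.
Its subgroup $A=N\rtimes\{\delta_t\}$ acts there freely, the set $Z$ is compact, and $AZ=K\setminus T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be the stabilizer of $o$ in $\Gamma$.
The ratio maps $H$ onto $\RR_{>0}$, and one-parameter subgroups of a quotient of a locally compact group can be lifted \cite{MZ}.
This gives $\delta$.
It follows that $\Gamma o=Go\subset T$.
If $|g|<1$, then the fixed point of $g$ is $\lim g^io$, which lies in the closed set $Go$.
This proves (i).

For $g\in G$ we have $\delta_{-t}g\delta_t o\to o$.
So Proposition~\ref{prop:HS} applies to the compact group $C=G\cap H$, and $N$ is simply transitive on $T$.
Another flow with center $o$ has the form $\delta_tc_t$ with $c_t\in C$, so it defines the same $N$.
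Thus $N$ is normalized by $H$, hence by $\Gamma=NH$, and therefore it does not depend on $o$ either.
The stabilizer in $N$ of any point is compact, and therefore trivial.

Since $\dist(gy,T)=|g|\cdot\dist(y,T)$, the action on $K\setminus T$ is proper, and stabilizers in $A$ lie in $N$.
Finally, if $no$ is a tip nearest to $y\notin T$, where $n\in N$, then
\begin{equation}\label{eq:polar}
y=n\delta_tz,\qquad z\in Z,\qquad e^t=\dist(y,T).\qedhere
\end{equation}
\end{proof}

We identify $T$ with $N$ by $n\mapsto no$.
Then every similarity acts on $T$ by an \emph{affine} map, that is, by an automorphism followed by a left translation.

\parbf{Extension of local similarities.}
A priori a small ball might have more symmetries than the whole cone.
The next two lemmas rule this out.

\begin{lemma}\label{lem:extension}
Let $o$ and $o'$ be tips of cones $K$ and $K'$.
Any similarity $B[o,r]\to B[o',\lambda r]$ of ratio $\lambda$ that takes $o$ to $o'$ extends uniquely to a similarity $K\to K'$.
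\end{lemma}

\begin{proof}
By rescaling, the balls of any radius about $o$ and $o'$ are isometric as pointed spaces.
Passing to a limit, we get $(K,o)\cong(K',o')$.
So we may assume that $K'=K$, $o'=o$ and $\lambda=1$.

Let $I$ be the compact group of isometries of $B[o,1]$ that fix $o$.
For $t\ge0$ and $g\in I$, let $\varphi_t(g)$ be the restriction of $\delta_tg\delta_{-t}$ to $B[o,1]$.
This is a continuous family of endomorphisms of $I$, and $\varphi_0=\id$.
Let $\alpha$ be an irreducible unitary representation of $I$, with character $\chi$.
Its multiplicity in $\alpha\circ\varphi_t$ equals $\int_I(\chi\circ\varphi_t)\cdot\bar\chi$.
This integer depends continuously on $t$, so $\alpha\circ\varphi_t$ is equivalent to $\alpha$.

By the Peter--Weyl theorem, $\varphi_t$ is injective.
Moreover, no nontrivial $\alpha$ has a nonzero vector fixed by $\varphi_t(I)$.
So $L^2(I/\varphi_t(I))$ consists of constants, and $\varphi_t$ is onto.
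In other words, an isometry of a ball about $o$ that fixes $o$ extends uniquely to every larger ball.
\end{proof}

\begin{lemma}\label{lem:gap}
There is $\eps=\eps(K)>0$ with the following property.
If $|z-o|\le\eps r$ and there is an isometry $B[o,r]\to B[z,r]$ taking $o$ to $z$, then $z$ is a tip.
\end{lemma}

\begin{proof}
Otherwise there are such pairs $(z_i,r_i)$ with $z_i\notin T$ and $r_i/\dist(z_i,T)\to\infty$.
Applying elements of $A$, we may assume that $z_i\in Z$ and $r_i\to\infty$.
The isometries subconverge to an isometry of $K$ that takes $o$ into $Z$.
This contradicts $Go=T$.
\end{proof}

\begin{lemma}\label{lem:theta}
Suppose the cone $K$ is locally self-similar, and $y\in K$.
There is a continuous local homomorphism $\theta_y$ from a neighborhood of $e$ in $\Gamma$ to $\Gamma_y$ such that $g$ coincides with $\theta_y(g)$ on a fixed neighborhood of $y$.
Its restriction to $A$ extends to a continuous homomorphism $A\to\Gamma_y$, which takes $\delta$ to a dilation flow and maps $N$ injectively into $N_y$.

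If $y\notin T$, then $\dim T_y>\dim T$.
\end{lemma}

\begin{proof}
Fix a small $r>0$.
An element $g$ close to $e$ maps $B[y,r]$ onto $B[gy,|g|\cdot r]$, and both balls lie in the chart at $y$.
By Lemma~\ref{lem:gap}, $gy\in T_y$.
By Lemma~\ref{lem:extension}, the restriction of $g$ to $B[y,r]$ extends to a similarity $\theta_y(g)$ of $K_y$.
Uniqueness of the extension shows that $\theta_y$ is a local homomorphism and, with the Arzel\`a--Ascoli theorem, that it is continuous.
It extends to $A$ since $A$ is simply connected.

The group $\theta_y(\delta_t)$ fixes the unique fixed point of $\theta_y(\delta_{-1})$, so it is a dilation flow.
Now the definition of $N_y$ gives $\theta_y(N)\subset N_y$.
Since $N$ acts freely, $\theta_y|_N$ is injective near $e$.
It is then injective, because the exponential maps of $N$ and $N_y$ are bijective.

If $y\notin T$, then $g\mapsto gy$ embeds a neighborhood of $e$ in $A$ into the manifold $T_y$, and $\dim A=\dim T+1$.
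\end{proof}

\parbf{Strata.}
Let $X$ be locally self-similar.
The \emph{rank} of $x\in X$ is $\dim T_x$.
By Lemma~\ref{lem:theta}, near $x$ the points of $T_x$ have the same rank as $x$, and all other points have larger rank.
The connected components of the level sets of the rank are called \emph{strata}.
Thus the stratum of $x$ coincides near $x$ with $T_x$, the cone is constant along a stratum, and the frontier of a stratum consists of points of smaller rank.

By Lemma~\ref{lem:extension}, the transition maps between charts are affine on the sets of tips.
So strata are smooth manifolds, and local similarities act on them by locally affine maps.
By Lemma~\ref{lem:theta}, the group $A$ of a locally self-similar cone acts smoothly on each stratum of this cone.
In particular, a dilation flow, or an element of the Lie algebra $\mathfrak n$ of $N$, defines a vector field on each stratum.

\begin{lemma}\label{lem:strata}
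Let $X$ be compact and locally self-similar.
Then the rank is bounded, the number of strata is finite, and a stratum that meets the closure of another stratum lies in this closure.
\end{lemma}

\begin{proof}
Let $Y$ be the closed set of points near which the rank is unbounded, and suppose $Y\ne\emptyset$.
The sublevel sets of the rank are closed.
By Baire's theorem, the rank is bounded on some nonempty relatively open subset of $Y$; let $x$ be a point of maximal rank in this subset.
Then $Y\subset T_x$ near $x$.
Using dilations, we see that the rank is locally bounded on all of $K_x\setminus T_x$.
Hence it is bounded on $Z_x$, and so on $A_xZ_x=K_x\setminus T_x$.
This contradicts $x\in Y$.

Now we may argue by downward induction on the rank.
Let us show that some neighborhood of $x$ meets only finitely many strata.
Work in a chart at $x$.
Fix a small $r>0$ and a small connected neighborhood $O$ of $e$ in $N$.
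By \eqref{eq:polar}, each $y\notin T$ close to $o$ belongs to a set
\[\{\,n\delta_tz:n\in O,\ e^t\le r\,\},\qquad z\in Z.\]
This set is connected, lies in the chart and has constant rank.
So the stratum of $y$ meets the compact set $\delta_{\ln r}Z$, which by induction meets only finitely many strata.

Finally, near $x$ the elements of $O$ preserve all strata and move $x$ over a neighborhood in its stratum $S$.
So for any stratum $S'$ the closed subset $S\cap\overline{S'}$ of $S$ is also open.
\end{proof}

From now on, ``induction'' for the cones of $X$ means downward induction on $\dim T$.
When treating $K$, we may use the statement for all $K_y$ with $y\in K\setminus T$.

\section{The proof for metric spaces}

In this section $X$ is compact and locally self-similar.
Part (a) will be deduced from the triangulation theorem for abstract stratified sets \cite{Gor,Ver}, which we state in the required form.

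\begin{proposition}\label{prop:Goresky}
Let a compact metrizable space be partitioned into finitely many locally closed smooth manifolds, called strata, so that the closure of each stratum is a union of strata.
Suppose each stratum $S$ has an open neighborhood $U_S$ with a continuous map $f_S=(\pi_S,\rho_S)\colon U_S\to S\times[0,\infty)$, where $\pi_S$ is a retraction and $\rho_S^{-1}(0)=S$.
Suppose that for distinct strata with $S\subset\overline{S'}$ the map $f_S\colon U_S\cap S'\to S\times(0,\infty)$ is a smooth submersion, and $f_S\circ\pi_{S'}=f_S$ wherever both sides are defined.
Then the space has a finite triangulation in which each stratum is a union of open simplices.
\end{proposition}

\parbf{Tame functions.}
Let $f$ be a continuous function on an open subset of $X$ or of a cone of $X$.
We call $f$ \emph{tame} if it is smooth on each stratum and, for every point $x$ of its domain and every $V\in\mathfrak n_x$, the derivative $Vf$ is continuous at $x$.
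This property is local and is preserved by local similarities.
A smooth function of finitely many tame functions is tame, so it makes sense to speak of tame maps to manifolds.

\begin{lemma}\label{lem:tube}
For each cone $K$ of $X$ there are a tame retraction $\pi\colon K\to T$ and a tame function $\rho\ge0$ on $K$ such that $\rho^{-1}(0)=T$ and
\[\pi(gy)=g\pi(y),\qquad\rho(gy)=|g|\cdot\rho(y)\qquad\text{for all } g\in\Gamma.\]
Moreover, there are nonnegative tame functions that are positive at $o$ and have arbitrarily small support.
\end{lemma}

\begin{proof}
On $T$ set $\pi=\id$ and $\rho=0$.
By induction there is a tame function $w\ge0$ with compact support in $K\setminus T$ which is positive on $Z$.
For $y\notin T$ consider the measure $\mu_y=w(g^{-1}y)\,dg$ on $\Gamma$, where $dg$ is a left Haar measure.
By Lemma~\ref{lem:tips}, it is nonzero and compactly supported, locally uniformly in $y$.
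Also $\mu_{hy}=h_*\mu_y$ for $h\in\Gamma$.

Let us show that for any continuous $u\colon\Gamma\to\RR$ the function $\Psi(z)=\int u\,d\mu_z$ is tame on $K\setminus T$.
Fix $y\notin T$.
Using a partition of unity on $\Gamma$, we may assume that $u$ is supported near one element $g_0$.
Then in the chart at $y$
\[\Psi(z)=\int w_0(\theta_y(h)z)\,d\nu(h),\]
where $w_0=w\circ g_0^{-1}$ is tame and $\nu$ is a finite signed measure supported near $e$.
The maps $\theta_y(h)|_{T_y}$ form a continuous family of affine maps.
Therefore $\Psi|_{T_y}$ is smooth near $y$; as $y$ is arbitrary, $\Psi$ is smooth on all strata.
The derivatives of $w_0$ along a basis of $\mathfrak n_y$ are bounded near $y$ and continuous at the nearby points of $T_y$.
Hence for $V\in\mathfrak n_y$
\[V\Psi(z)=\int\big((\Ad_{\theta_y(h)}V)w_0\big)(\theta_y(h)z)\,d\nu(h),\]
and this is continuous at $y$ by dominated convergence.

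Set $\rho(y)=\int|g|\,d\mu_y(g)$.
To define $\pi$ we use the center of mass in a nilpotent group, compare \cite{BK}.
For a compactly supported probability measure $\mu$ on $N$ there is a unique $b\in N$ such that
\[\int\log(b^{-1}n)\,d\mu(n)=0.\]
Indeed, in exponential coordinates adapted to the lower central series, the $i$-th coordinate of $b^{-1}n$ is $n_i-b_i$ plus a polynomial in the earlier coordinates of $n$ and $b$.
So the equations are solved one by one, and each $b_i$ is a polynomial in the moments of $\mu$.
By uniqueness, this center commutes with affine maps.
Let $\pi(y)$ be the center of the normalized image of $\mu_y$ under the map $g\mapsto go\in T$.

The maps $\pi$ and $\rho$ are equivariant, and they are tame on $K\setminus T$.
By \eqref{eq:polar} and compactness of $Z$, there is a constant $c$ such that
\[c^{-1}\dist(y,T)\le\rho(y)\le c\dist(y,T),\qquad|y-\pi(y)|\le c\dist(y,T).\]
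So $\pi$ and $\rho$ are continuous on $K$.
For $V\in\mathfrak n$ we have $V\rho=0$ and $V\pi=V|_T\circ\pi$, so they are tame at the tips as well.
Finally, $|y-o|\le|\pi(y)-o|+c^2\rho(y)$, so smooth bump functions of $(\pi,\rho)$ prove the last statement.
\end{proof}

It follows that every open cover of an open subset of $X$ has a subordinate locally finite tame partition of unity.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We adapt Mather's construction of control data \cite{Mat}.
List the strata $S_1,\dots,S_m$ in order of nondecreasing dimension.
We construct, one after another, tame maps $f_k=(\pi_k,\rho_k)$ defined near $S_k$, where $\pi_k$ is a retraction to $S_k$ and $\rho_k^{-1}(0)=S_k$, and open neighborhoods $U_k\supset S_k$ in their domains.
We require that
\begin{enumerate}
\item[(1)] $U_k$ meets only the strata whose closures contain $S_k$, and $f_k|_{U_k}$ is a submersion on each of them other than $S_k$;
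\item[(2)] for $j<k$, the map $f_j\circ\pi_k$ is defined on $U_j\cap U_k$ and equals $f_j$ there.
\end{enumerate}
These conditions survive if we shrink the sets $U_j$ and keep the domains of the maps.
Once the construction is complete, Lemma~\ref{lem:strata} and Proposition~\ref{prop:Goresky} finish the proof.

Let $S=S_k$ and let $K$ be its cone.
Each chart at a point of $S$ gives a local copy of the function $\rho$ from Lemma~\ref{lem:tube}.
By Lemma~\ref{lem:extension} and the invariance of $\rho$, any two copies agree near each point of $S$ where both are defined.
Patch them by a tame partition of unity.
The resulting function $\rho_k$ coincides with $\rho$ near the center of each of these charts.

Embed $S$ as a closed submanifold of a Euclidean space, and let $\pr$ be a smooth retraction of a tubular neighborhood onto $S$.
Patch the local copies of $\pi$ by a tame partition of unity in this Euclidean space and apply $\pr$.
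We obtain a tame retraction to $S$, again denoted by $\pi$.

Note that for \emph{any} tame retraction $\pi$ to $S$, the map $(\pi,\rho_k)$ satisfies (1) in a small neighborhood of $S$.
Indeed, let $x\in S$ and let $V_i$ be a basis of $\mathfrak n_x$.
The vectors $V_i\pi$ form a basis of the tangent space of $S$ at $x$, and by tameness the same holds at all nearby points of $X$.
There $V_i\rho_k=0$, while the derivative of $\rho_k$ along a dilation flow centered at $x$ equals $\rho_k$, which is positive off $S$.

It remains to achieve (2).
For each $j<k$ choose an open set $U_j'$ with $S_j\subset U_j'\subset U_j$ and $\overline{U_j'}\subset U_j\cup\overline{S_j}$.
Then $Y_j=\overline{U_j'}\cap S$ is a closed subset of $S$ contained in $U_j$.
For $j=k-1,k-2,\dots,1$ we modify $\pi$ so that
\begin{equation}\label{eq:commute}
f_j\circ\pi=f_j\quad\text{in a neighborhood of } Y_j \text{ in } X.
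\end{equation}
Since $f_j$ is a submersion on $S\cap U_j$, there is a smooth map $\Phi$ to $S \cap U_j$, defined near the graph of $f_j|_{S\cap U_j}$, such that
\[f_j(\Phi(s,v))=v,\qquad\Phi(s,f_j(s))=s.\]
(Choose a Riemannian metric on $S\cap U_j$ and invert the map $\xi\mapsto(s,f_j(\exp_s\xi))$ near the zero section of $(\ker df_j)^\perp$.)
Take a smooth function $\chi\colon S\to[0,1]$ supported in $S\cap U_j$ and equal to $1$ near $Y_j$.
For $y$ near $S$, put $s=\pi(y)$ and
\[\pi'(y)=\pr\big((1-\chi(s))\cdot s+\chi(s)\cdot\Phi(s,f_j(y))\big);\]
this means $\pi'(y)=s$ if $s\notin\supp\chi$.
Then $\pi'$ is a tame retraction satisfying \eqref{eq:commute}.

This step does not change $\pi$ near $Y_l$ for $j<l<k$.
Indeed, if $y$ is close to a point of $Y_l\cap\supp\chi$, then $y$ and $\pi(y)$ lie in $U_j\cap U_l$, and $\pi_l(\pi(y))=\pi_l(y)$ by an earlier step.
By (2) for the pair $j<l$,
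\[f_j(\pi(y))=f_j(\pi_l(\pi(y)))=f_j(\pi_l(y))=f_j(y),\]
so $\pi'(y)=\pi(y)$.

Let $\pi_k$ be the final retraction, and let $O_j\supset Y_j$ be open sets on which \eqref{eq:commute} holds.
Choose $U_k$ satisfying (1) inside all the open sets $O_j\cup(X\setminus\overline{U_j'})$, each of which contains $S$.
Replacing each $U_j$ by $U_j'$, we get (2).
\end{proof}

\section{The proof for length spaces}

In this section, up to the proof of the theorem, $X$ is a compact locally self-similar length space.
Its cones are geodesic spaces, since any two points of a cone can be moved close to the tip.

Call a point $y$ \emph{regular} if $K_y=T_y$.
A point of maximal rank in an open set is regular, so regular points are dense in $X$ and in its cones.
By \cite[Theorem~11]{Ber} or \cite[Theorem~1.1]{LD}, a locally compact, geodesic, isometrically homogeneous space with a similarity of ratio different from $1$ is a Carnot group.
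So the cone at a regular point is a Carnot group.
Its left translations are contracted by the standard dilations, so they form the group $N_y$.
In the following three lemmas we assume that
\begin{equation}\label{eq:star}
\text{the cone at each regular point is a normed space.}
\end{equation}

\begin{lemma}\label{lem:normed}
For each cone $K$ of $X$, the group $N$ is a vector space and the metric of $T$ is given by a norm on $N$.
\end{lemma}

\begin{proof}
Take a regular point $y\in K$.
By Lemma~\ref{lem:theta}, $N$ embeds into the group of translations of $K_y$.
So $N$ is a vector space, and conjugation by $\delta_t$ acts on it as $e^tR_t$, where $R_t$ preserves the norm induced from $K_y$.

The function $\phi(v)=|vo-o|$ on $N$ is continuous, even and subadditive, and $\phi(e^tR_tv)=e^t\phi(v)$.
If $e^t=m$ is a positive integer and $R=R_t$, then
\[m\phi(v)=\phi(mRv)\le m\phi(Rv).\]
So the sequence $\phi(R^iv)$ is nondecreasing.
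It is constant, because a subsequence of $R^i$ converges to the identity.
Hence $\phi(mv)=m\phi(v)$ for all positive integers $m$, and $\phi$ is a norm.
\end{proof}

Thus each stratum is locally isometric to a normed space.
It carries a flat connection $\nabla$ and a parallel norm $\|\cdot\|$.
By Lemma~\ref{lem:theta}, the vector field of any $v\in N$ is parallel on every stratum of $K$.

\parbf{Homotheties.}
The orbits of a dilation flow may be spirals.
The next lemma straightens them.

\begin{lemma}\label{lem:homothety}
Let $K$ be a cone of $X$.
For each tip $o$ there is a unique dilation flow $h_t$ with center $o$ whose vector field $E$ satisfies $\nabla E=\id$ on every stratum.
Moreover,
\begin{enumerate}
\item[(i)] $h_t\circ v=(e^tv)\circ h_t$ for $v\in N$;
\item[(ii)] for $y\notin T$, the flow $\theta_y(h_t)$ is a flow of the same kind in $K_y$;
\item[(iii)] $\|E\|\le\|D\|$, where $D$ is the field of any dilation flow with center $o$.
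\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Uniqueness.}
Let $h$ and $h'$ be two such flows, with fields $E$ and $E'$.
The field $V=E-E'$ is parallel, so $[E,V]=-V$ and $(h_t)_*V=e^tV$.
The isometries $g_t=h_th'_{-t}$ satisfy $\frac{d}{dt}g_t=e^tV\circ g_t$.
So $g_t$ is the flow of $V$ at time $e^t-1$.
Consequently $h_{-s}g_th_s=g_{t'}$, where $e^{t'}-1=e^{-s}(e^t-1)$, and this tends to the identity as $s\to+\infty$.
Thus $g_t\in N$.
Since $g_t$ fixes $o$, it is the identity.

\emph{Existence.}
Let $\delta$ be any dilation flow with center $o$, and let $D$ be its field.
Near a point $y$, on the stratum $T_y$, we have $D(u)=L(u-p)$, where $p$ is the center of $\theta_y(\delta)$ and $e^{tL}$ is a linear similarity of ratio $e^t$.
Hence $\nabla D=L$ has the inverse $\int_0^\infty e^{-tL}\,dt$, of norm at most $1$.
On every stratum define
\[E=(\nabla D)^{-1}D.\]
Locally $E(u)=u-p$, so $\nabla E=\id$.
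Also $\|E\|\le\|D\|$, and $E$ is $\delta$-invariant.
We must show that the flow $h_t$ of $E$ is a dilation flow.

Let $y\notin T$.
By induction, $K_y$ has a flow as in the lemma with center $p$; let $E^p$ be its field.
By uniqueness this flow commutes with $\theta_y(\delta)$.
So on all strata near $y$
\[0=[D,E^p]=D-(\nabla D)E^p,\]
that is, $E=E^p$.
Since $Z$ is compact, there is $\tau>0$ such that for $|t|\le\tau$ the map $h_t$ is defined near $Z$ and locally multiplies distances by $e^t$.

If $V$ is the field of $v\in N$, then $[V,E]=V$, and so $v_*E=E-V$.
It follows that $t\mapsto(e^tv)h_t(y)$ is an integral curve of $E$.
Thus (i) holds wherever $h_t$ is defined.
Also $h_t$ commutes with $\delta_s$.
Since $AZ=K\setminus T$, for $|t|\le\tau$ the map $h_t$ is defined on all of $K\setminus T$ and locally multiplies distances by $e^t$ there.
So the same is true for all $t$.

On the normed space $T$ we have $h_t(v)=e^tv$.
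If $y=v\delta_sz$ is written as in \eqref{eq:polar}, then
\[|h_t(y)-h_t(vo)|=e^s\cdot|h_t(z)-o|\le c_t\dist(y,T),\]
where $c_t$ does not depend on $y$.
Hence $h_t$ is continuous on $K$.
Now join two points $a,b\in K$ by a geodesic and, if it meets $T$, cut it at its first and last points in $T$.
Treating the three parts separately, we get $|h_ta-h_tb|\le e^t|a-b|$.
The same inequality for $-t$ shows that $h_t$ is a similarity.

We have proved existence, (i) and (iii).
For (ii), repeat the construction with $\delta=h$.
Then $D=E=E^p$ near $y$, and Lemma~\ref{lem:extension} applies.
\end{proof}

Set $m_\lambda=m^o_\lambda=h_{\ln\lambda}$ for $\lambda>0$, and $m_0\equiv o$.
We call these maps \emph{homotheties}.
By uniqueness and (i), the homotheties with center $p\in T=N$ are
\begin{equation}\label{eq:center}
m^p_\lambda=\big((1-\lambda)p\big)\circ m_\lambda.
\end{equation}
Through the charts, homotheties $m^x_\lambda$, $0\le\lambda\le1$, are defined on a small ball about every point $x$ of $X$ or of its cones.
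By uniqueness and Lemma~\ref{lem:extension}, local similarities respect them.
From now on we take $\delta=h$ in the definition of $A$.

\parbf{Straight maps and wedges.}
Let $P$ be a closed convex polyhedron, possibly unbounded.
A continuous injective map $F$ from $P$ to $X$, or to a cone of $X$, is \emph{straight} if
\begin{enumerate}
\item[(S1)] it maps each open face of $P$ into a stratum by a locally affine map;
\item[(S2)] for each $a\in P$, all $b\in P$ close to $a$, and $0\le\lambda\le1$,
\[F(a+\lambda(b-a))=m_\lambda^{F(a)}F(b).\]
\end{enumerate}
Both conditions are local.
The restriction of a straight map to a convex subpolyhedron is straight.

A \emph{wedge} in $K$ is a straight map $F\colon N\times Q\to K$, where $Q$ is a convex polyhedral cone with apex $0$, such that
\[F(v+\lambda w,\lambda q)=v\,m_\lambda F(w,q)\qquad\text{for all } v,w\in N,\ q\in Q,\ \lambda\ge0.\]
By homogeneity and injectivity, $|F(a)-o|$ is comparable to the norm of $a$.

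\begin{lemma}\label{lem:wedges}
Each cone $K$ of $X$ is covered by the images of finitely many wedges.
\end{lemma}

\begin{proof}
The set $T$ is the image of a wedge with $Q=\{0\}$.
Images of wedges are $A$-invariant and $Z$ is compact.
So it suffices to cover a neighborhood of a given point $y\in Z$.

By induction, $K_y$ is covered by finitely many wedges; let $F\colon N_y\times Q\to K_y$ be one of them.
Regard $N$ as a subspace of $N_y$ via $\theta_y$.
By Lemma~\ref{lem:homothety}(ii), $\theta_y(m_\lambda)=m^p_\lambda$ for some $p\in N_y$.
So \eqref{eq:center} gives
\begin{equation}\label{eq:action}
\theta_y(vm_\lambda)F(w,q)=F\big(v+(1-\lambda)p+\lambda w,\ \lambda q\big).
\end{equation}
Since $A$ acts freely at $y=F(0,0)$, we have $p\notin N$.
Choose a subspace $W$ with $N_y=N\oplus\RR p\oplus W$.
Let $P$ be the intersection of $W\times Q$ with a small cube centered at $0$, so that $F(P)$ may be regarded as a subset of $K\setminus T$.
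Define
\[Q'=\{\,(\lambda,\lambda a):\lambda\ge0,\ a\in P\,\},\qquad F'(v,\lambda,\lambda a)=v\,m_\lambda F(a).\]
The map $F'\colon N\times Q'\to K$ is continuous and has the equivariance required of a wedge.

Let us check that $F'$ is injective.
It maps $N\times\{0\}$ bijectively onto $T$, and the rest of its domain to $K\setminus T$.
Suppose $gF(a)=F(b)$, where $g=vm_\lambda\in A$ and $a,b\in P$.
The action of $A$ is free and proper, so $g$ is close to $e$ if $P$ is small.
Then \eqref{eq:action} applies.
Injectivity of $F$ and the choice of $W$ give $v=0$, $\lambda=1$ and $a=b$.

Near $\{0\}\times\{1\}\times P$, formula \eqref{eq:action} says that $F'=F\circ\alpha$, where
\[\alpha(v,\lambda,w,q)=\big(v+(1-\lambda)p+w,\ q\big)\]
is an affine bijection from $N\times\RR\times W\times Q$ onto $N_y\times Q$.
So (S1) and (S2) hold near this set and, by equivariance, wherever $\lambda>0$.
On the face $N\times\{0\}$, condition (S1) is clear, and (S2) follows from equivariance and \eqref{eq:center}.
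Thus $F'$ is a wedge.

Finally, $\alpha$ maps a neighborhood of $(0,1,0)$ in $N\times Q'$ onto a neighborhood of $0$ in $N_y\times Q$.
So near $y$ the image of $F'$ contains the image of $F$.
Doing this for each $F$, we cover a neighborhood of $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $X$ be piecewise normed and $x\in X$.
Glue the tangent cones at $x$ of the simplices containing $x$, and measure broken lines as before.
This gives a cone, with scalar multiplication as a dilation flow.
Short broken lines that start near $x$ stay in the star of $x$, so this cone provides a chart at $x$.
Interior points of maximal simplices are dense and have neighborhoods isometric to open subsets of normed spaces.
Comparing Hausdorff and topological dimensions, we see that no nonempty open subset of $X$ is isometric to an open subset of a non-abelian Carnot group.

Conversely, the assumptions in (b) imply \eqref{eq:star}.
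Restricting the wedges of Lemma~\ref{lem:wedges} to small cubes and using compactness, we cover $X$ by the images of finitely many straight maps $F_i\colon P_i\to X$ of compact convex polytopes.

For any two such maps $F\colon P\to X$ and $F'\colon P'\to X$, consider the compact set
\[\{\,(a,b)\in P\times P':F(a)=F'(b)\,\}.\]
By (S2) and injectivity of homotheties, its intersection with a small cube centered at any of its points is a cone with vertex at that point.
A compact set with this property is a finite union of simplices \cite[Chapters 1 and 2]{RS}.
Hence $F'^{-1}\circ F$ is a piecewise linear homeomorphism between subpolyhedra of $P$ and $P'$.

Suppose the union of the first $i-1$ images has a triangulation which is straight on each simplex.
By the previous paragraph, $P_i$ is attached to this complex by a piecewise linear homeomorphism between subpolyhedra.
After subdividing both sides, the attaching map becomes an isomorphism of full subcomplexes \cite[Chapter 2]{RS}.
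So the union of the first $i$ images has such a triangulation too.
In the end we get a triangulation of $X$ which is straight on each simplex, and we identify $X$ with this complex.

By (S1), in the interior of each simplex $\Delta$ the metric of $X$ is locally given by a norm $\|\cdot\|_\Delta$.
By convexity and continuity,
\begin{equation}\label{eq:short}
|a-b|\le\|a-b\|_\Delta\qquad\text{for all } a,b\in\Delta.
\end{equation}
Let $d$ be the piecewise normed metric defined by these norms.
It is continuous, and $d(a,b)\ge|a-b|$ by \eqref{eq:short}.

For the opposite inequality, we show by downward induction on $k$ that a curve avoiding the $(k-1)$-skeleton is at least as long as the $d$-distance between its ends.
For large $k$ there are no such curves.
For the induction step, cut the curve into short arcs.
We can arrange that each arc either avoids the $k$-skeleton or meets it only in a subset of one open $k$-simplex $\Delta$ on which the metric is given by $\|\cdot\|_\Delta$.
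In the first case the induction hypothesis applies.
In the second case let $a$ and $b$ be the first and last points of the arc in $\Delta$.
Then $d(a,b)\le\|a-b\|_\Delta=|a-b|$, and the two outer parts are handled by the induction hypothesis and continuity of $d$.
The case $k=0$ gives $d(a,b)\le|a-b|$ for all $a,b\in X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
If the norms agree on faces, then on the cone at $x$ constructed above the function $y\mapsto\|y-x\|$ is well defined and $1$-Lipschitz.
So the radial rays are geodesics, and the cone is radial.

Conversely, suppose all cones of $X$ are radial.
A dilation flow of a Carnot group centered at the identity consists of automorphisms, so it preserves the commutator subgroup.
This subgroup contains no nonconstant rectifiable curves, since such curves are horizontal.
Hence a radial Carnot group is abelian, and \eqref{eq:star} holds.
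Take the triangulation and the norms from the proof of (b).

The field $D$ of a radial flow satisfies $\|D(y)\|=|y-o|$.
By Lemma~\ref{lem:homothety}(iii), in every cone of $X$ we have
\begin{equation}\label{eq:radial}
\|E(y)\|\le|y-o|.
\end{equation}
Let $a$ be an interior point of a face $\Delta'$ of a simplex $\Delta$, and let $b$ be an interior point of $\Delta$ close to $a$.
By (S2), in the chart at $a$ we have $\|E(b)\|=\|b-a\|_\Delta$.
Together with \eqref{eq:short} and \eqref{eq:radial}, this gives $\|b-a\|_\Delta=|b-a|$.
Let $b$ tend to a point $a'\in\Delta'$ close to $a$.
We get
\[\|a'-a\|_\Delta=|a'-a|=\|a'-a\|_{\Delta'},\]
so the norms agree on faces.
\end{proof}

\section{Final remarks}

\parbf{Euclidean case.}
Suppose all cones of a compact length space $X$ are radial, and at a dense set of points the cone is a Euclidean space.
In part (c) the norms of the maximal simplices are then Euclidean, and hence so are all the norms.
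A finite Euclidean complex has a subdivision whose simplices are isometrically embedded; see \cite[Section~1]{BI}.
So $X$ is polyhedral in the sense of \cite{LP}.

This covers spaces modeled on Euclidean cones, because a normed space which is a Euclidean cone is Euclidean.
Indeed, put the tip at the origin.
Geodesics from the tip of a Euclidean cone are unique, so they are the straight segments.
Therefore $t\mapsto\|v-tw\|^2$ is a quadratic polynomial for $t\ge0$, whatever $v$ and $w$ are.
Replacing $v$ by $v+sw$, we see that it is quadratic on the whole line, which gives the parallelogram law.

\parbf{Two ratios are enough.}
Let $X$ be compact.
Suppose there are similarities
\[g\colon B[x,r]\to B[x,\lambda r],\qquad g'\colon B[x,r]\to B[x,\mu r]\]
that fix $x$ and have ratios $\lambda,\mu<1$, where $\ln\lambda/\ln\mu$ is irrational.
Then $X$ has a chart at $x$.

Indeed, multiply the metric of $B[x,r]$ by $\lambda^{-i}$, and use $g$ to embed each of these spaces into the next one.
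Their union is a proper space $K$ which contains $B[x,r]$ as a ball and to which $g$ extends.
The maps $g^{-i}g'g^i$ subconverge to a similarity of $K$ of ratio $\mu$ fixing $x$.
The ratios of the similarities fixing $x$ form a closed subgroup of $\RR_{>0}$, so $x$ is a tip.

The irrationality is needed.
For each $i\ge0$, attach to the segment $[0,1]$ a circle of length $\lambda^i$ at the point $\lambda^i$.
In this compact length space, all powers of $\lambda$ occur as ratios at $0$, and there are charts at all other points.
It has infinitely many loops and cannot be triangulated.

\parbf{The three classes are different.}
The quotient of the Heisenberg group by a lattice is a locally self-similar length space which is not piecewise normed.
Its topological dimension is $3$ and its Hausdorff dimension is $4$.
These are the least values for a non-abelian Carnot group.
So, by (b), a compact locally self-similar length space is piecewise normed if its Hausdorff dimension is less than $4$ or its topological dimension is less than $3$, and both bounds are sharp.

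Next, take a Euclidean triangle and halve the norm on one side.
The result is piecewise normed.
At an interior point of this side, \eqref{eq:radial} fails for the points $y$ close to the side but not on it.
So this space is not a polyhedral Finsler space for any triangulation.

\parbf{Topological converse.}
Every finite simplicial complex has a locally self-similar metric, by the first paragraph of the proof of (b) applied to its components.
Thus a compact metrizable space can be triangulated if and only if it admits such a metric.
Here isometric charts cannot be replaced by bi-Lipschitz ones.
In each dimension at least $5$ there are closed manifolds with no triangulation \cite{Man}, and they all have Lipschitz structures \cite{Sul}.

\end{document}
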